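\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qp}{\overline{\mathbb{Q}}_p}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Fl}{\mathrm{Fl}}

\begin{document}
\title[Cuspidal Representations and Serre Operators]{Reduction mod $p$ of Cuspidal Representations of $GL_n(\F_q)$ and Serre Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reduzzi identified the cokernel of Serre's derivation $X^q\partial_X+Y^q\partial_Y$ in weights $2\le k\le p-1$ with the reduction of a cuspidal representation of $GL_2(\F_q)$. We extend this to $GL_n(\F_q)$, for all $n$ and $q$: for $1\le k\le p-1$, an explicit complex of polynomials built from $n-1$ derivations resolves the reduction of a cuspidal lattice. For $n=2,3$ we find all the weights for which this holds. Variants of the complex account for every cuspidal representation when $n=2$, or $n=3$ and $p\ge7$, and for almost all of them when $p>n^3$.
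\end{abstract}
\maketitle

\section{Introduction}

Fix a prime $p$, a power $q=p^f$ and an integer $n\ge2$. The cuspidal $\Qp$-representations of $G=GL_n(\F_q)$ all have dimension $(q-1)\cdots(q^{n-1}-1)$, and they are indexed as follows. Let $\chi$ be the Teichm\"uller character of $\F_{q^n}^\times\subset G$, and call $k\in\Z$ \emph{regular} if $k,qk,\dots,q^{n-1}k$ are distinct modulo $q^n-1$. To each such orbit corresponds one cuspidal representation $\Theta(\chi^k)$, whose tensor product with the Steinberg representation is induced from $\chi^k$. We are interested in describing the reductions of their integral models in terms of the spaces $V_k$ of forms of degree $k$ in $\F_q[x_1,\dots,x_n]$.

For $n=2$, J-P. Serre introduced the derivation $D=x_1^q\partial_1+x_2^q\partial_2$. Using the crystalline computations of B. Haastert and J.C. Jantzen \cite{HJ}, D. Reduzzi proved in \cite{Re} that $V_{k+q-1}/D(V_k)$ is the reduction of a lattice in $\Theta(\chi^k)$ if $2\le k\le p-1$ and $k\ne(q+1)/2$. E. Ghate and A. Jana \cite{GJ} found explicit and twisted forms of this isomorphism after tensoring with the Steinberg module, and in that form they removed the last restriction.

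For general $n$, G. Lusztig \cite{Lu} treated the weight $k=1$ by means of the Tits building. Jantzen \cite{Ja1} and E. Grosse-Kl\"onne \cite{GK} described the reductions of Deligne--Lusztig representations in the Grothendieck group; the second paper constructs crystalline lattices and proposes extending \cite{HJ} to higher rank. A quotient of $V_{q^{n-1}-n}$ of cuspidal dimension was found by N.D.H. Hai \cite{Ha}.

We use the $n-1$ commuting derivations $D_i=\sum_jx_j^{q^i}\partial_j$. Let $e_1,\dots,e_{n-1}$ be exterior variables fixed by $G$, and put
\[
D=\sum_{i=1}^{n-1}e_i\wedge D_i,\qquad
\eta_\ell=\frac{D\ell}{\ell}=\sum_{i=1}^{n-1}\ell^{q^i-1}e_i\quad(0\ne\ell\in V_1).
\]
Let $K_k^j$ be the span of the elements $g\,\eta_{\ell_1}\wedge\dots\wedge\eta_{\ell_j}$ with $g\in V_k$. Then $(K_k,D)$ is a complex of $G$-modules, which for $n=2$ is Serre's map $V_k\to V_{k+q-1}$. Its last term is the space of forms of degree $k+\sum_{i<n}(q^i-1)$ vanishing to order at least $\sum_{i<r}(q^i-1)$ along each rational subspace of codimension $r$. Write $W=W(\F_q)$. Our main result is the following (cf. Theorem \ref{main}):

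\bigskip
\noindent\textbf{Theorem A.} \textit{For every regular $k\ge1$ there is a finitely generated $W[G]$-module $M_k$, given by logarithmic crystalline cohomology, such that}
\[
M_k\otimes_W\Qp\simeq\Theta(\chi^k),\qquad M_k/pM_k\simeq K_k^{n-1}/D(K_k^{n-2}).
\]
\textit{If $1\le k\le p-1$, then $M_k$ is free over $W$ and there is an exact sequence}
\begin{equation}\label{res}
0\to V_k\xrightarrow{D}K_k^1\xrightarrow{D}\cdots\xrightarrow{D}K_k^{n-1}\to M_k/pM_k\to0.
\end{equation}

No condition on $n$, $p$ or $q$ is needed. In larger weights $M_k$ may have torsion. Call $k\ge1$ \emph{admissible} if $K_k$ is exact in degrees $<n-1$. We will see that such a $k$ is regular, that $M_k$ is then a lattice, and that \eqref{res} holds. We prove (cf. Theorem \ref{range}):

\bigskip
\noindent\textbf{Theorem B.} \textit{Let $k\ge1$ have residue $k_0\in\{0,\dots,p-1\}$ modulo $p$.}
\begin{enumerate}
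\item \textit{For any $n$, the weight $k$ is admissible if $k\le\bigl(k_0-\binom{n+1}2\bigr)q$, and it is not admissible if $k\ge k_0q$.}
\item \textit{For $n=2$, it is admissible if and only if $k<k_0q$.}
\item \textit{For $n=3$, it is admissible if and only if $k_0\ne0$ and}
\[
k\le\max(k_0-1,\,1-1/p)\cdot q.
\]
\end{enumerate}

Changing the prescribed orders of vanishing gives complexes $K(c)$, $c\in\Z^n$, with the same differential (Definition \ref{Kc}). Say that a cuspidal representation has a \emph{Serre resolution} if some $K(c)$ is a resolution of the reduction of a $W$-lattice in it. Here we allow the action on $K(c)$ to be composed with a field automorphism of $G$ and with $g\mapsto{}^tg^{-1}$. In the last section we obtain (cf. Theorem \ref{all}):

\bigskip
\noindent\textbf{Theorem C.} \textit{Every cuspidal representation of $G$ has a Serre resolution if $n=2$, or if $n=3$ and either $q=p$ or $p\ge7$. For any $n$, at most $(n^3/p)^f\,q^n/n$ cuspidal representations fail to have one.}
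\bigskip

The number of cuspidal representations is asymptotic to $q^n/n$, so the proportion of exceptions tends to zero as $q\to\infty$ with $p>n^3$. We do not decide whether exceptions actually occur. For $n\ge4$ we also leave open the weights $k\ge p$ lying between the two bounds of Theorem B(1).

The proof in \cite{Re} matches explicit bases. Instead, we recognize $K_k$ as the global de Rham complex of a line bundle on the compactified Drinfeld half-space. The line bundle can be twisted by boundary divisors, within a range of length $p$, without changing its de Rham cohomology. One twist shows that there is no cohomology above the middle degree, and another that there is none below.

\section{Symmetric powers and logarithmic forms}

Throughout, $\F=\F_q$, $d=n-1$, $[r]=(q^r-1)/(q-1)$, $N=[n]$ and $B=\binom{n+1}2$. Linear forms and subspaces are $\F$-rational.

\subsection{The operators $D_i$}

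The Moore determinant $\Delta(\ell_1,\dots,\ell_r)=\det(\ell_j^{q^{i-1}})$ of independent linear forms is, up to a constant, the product of the nonzero forms in their span taken modulo scalars. Put $\theta=\Delta(x_1,\dots,x_n)$; it has degree $N$, and $G$ acts on it by the determinant. Let $R=\F[x_1,\dots,x_n,\theta^{-1}]$, and let $X^\circ\subset\PP^d$ be the open set $\theta\ne0$.

Since $D_i\ell=\ell^{q^i}$ for $\ell\in V_1$, the $D_i$ are $G$-equivariant. Together with the Euler derivation $D_0$ they form a basis of the derivations of $R$. For $1\le i\le d$ we have $D_i\theta=0$, as this is a determinant with two equal rows.

Give $e_i$ the degree $1-q^i$. Evaluation on $D_1,\dots,D_d$ identifies the $\cO(k)$-valued $j$-forms on $X^\circ$ with the degree $k$ part of $R\otimes\bigwedge^j(e_1,\dots,e_d)$. For $k=0$ the operator $D$ becomes the exterior derivative, and in general it is an integrable connection on $\cO(k)$. In particular $d\log(\ell/\ell')=\eta_\ell-\eta_{\ell'}$. The sum of the $\eta_\ell$ over the $N$ lines of $V_1$ is $D\theta/\theta=0$, and $N\equiv1\pmod p$. Hence the $\eta_\ell$ and the $d\log(\ell/\ell')$ have the same $\F$-span.

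\subsection{Definition of the complexes $K(c)$}

Let $X$ be obtained from $\PP^d$ by blowing up the rational points, then the strict transforms of the rational lines, and so on (cf. \cite{DP}, \cite{La}). The boundary $E=X\setminus X^\circ$ has simple normal crossings. Write $E=E_1+\dots+E_d$, where the components of $E_i$ correspond to the $i$-dimensional subspaces of $\mathbb{A}^n$. We let $\Omega^j$ denote the sheaf of $j$-forms on $X$ \emph{with logarithmic poles along $E$}.

The variety $X$ is covered by charts $X_{\underline\ell}$, one for each ordered basis $\underline\ell=(\ell_1,\dots,\ell_n)$ of $V_1$. This chart is the open subset of the affine space with coordinates $t_i=\ell_{i+1}/\ell_i$ on which $\ell/\ell_i$ is a unit for every $i$ and every $\ell\in\ell_i+\langle\ell_{i+1},\dots,\ell_n\rangle$. It depends only on the flag of subspaces $\langle\ell_i,\dots,\ell_n\rangle$, and on it $E_i$ has equation $t_i=0$. Thus the $\eta_\ell$ are global sections which generate $\Omega^1$. For $j_1<\dots<j_r$ we have on this chart
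\begin{equation}\label{moore}
\Delta(\ell_{j_1},\dots,\ell_{j_r})=\text{unit}\cdot\ell_{j_1}^{q^{r-1}}\ell_{j_2}^{q^{r-2}}\cdots\ell_{j_r}.
\end{equation}

For $c=(c_1,\dots,c_n)\in\Z^n$, call $k=c_n$ the \emph{degree} of $c$, set $c_0=0$, and put
\[
\cL(c)=\cO(k)\Bigl(\sum_{i=1}^d(c_i-k)E_i\Bigr).
\]
This line bundle is generated on $X_{\underline\ell}$ by $\ell^\gamma=\prod\ell_i^{\gamma_i}$, where $\gamma_i=c_i-c_{i-1}$. As $D\ell^\gamma=\ell^\gamma\sum\gamma_i\eta_{\ell_i}$, we get a complex of sheaves $(\Omega^\bullet\otimes\cL(c),D)$.

\begin{definition}\label{Kc}
Let $K(c)$ be the complex of global sections of $\Omega^\bullet\otimes\cL(c)$, and let $H^*_{dR}(c)$ be the hypercohomology of $\Omega^\bullet\otimes\cL(c)$. We call $c$, or $\cL(c)$, \emph{acyclic} if $H^j(X,\Omega^i\otimes\cL(c))=0$ for all $i$ and all $j>0$.
\end{definition}

These complexes are explicit. The sheaf $\Omega^d$ is generated on $X_{\underline\ell}$ by $(\theta/\ell_1\cdots\ell_n)\,e_1\wedge\dots\wedge e_d$. So $K^d(c)$ is the space of elements of $R$ of degree $k+N-n$ having order at least $k-c_{n-r}+[r]-r$ along each subspace of codimension $r$, for $1\le r\le d$. A $j$-form lies in $K^j(c)$ if and only if its product with any $d-j$ of the $\eta_\ell$ lies in $K^d(c)$. Multiplication by $\theta$ identifies $\det\otimes\,\Omega^\bullet\otimes\cL(c)$ with a complex of the same kind, of degree $k+N$.

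Put $c^*=-c-(1,\dots,1,0)$, so that $\cL(c^*)=\cL(c)^{-1}(-E)$. By Serre duality, $H^j(X,\Omega^i\otimes\cL(c))$ is dual to $H^{d-j}(X,\Omega^{d-i}\otimes\cL(c^*))$. Therefore
\begin{equation}\label{two}
\begin{aligned}
c\text{ acyclic}&\ \Longrightarrow\ H^*_{dR}(c)=H^*(K(c)),\\
c^*\text{ acyclic}&\ \Longrightarrow\ H^i_{dR}(c)=0\text{ for }i<d.
\end{aligned}
\end{equation}

\subsection{Two systems of parameters}

Set
\[
a_i=a_i(c)=c_i-k+k[n-i]/N\in\Z_{(p)}.
\]
Then $a_0=a_n=0$. For $1\le i\le d$ we have $a_i\equiv c_i\pmod p$ and $a_i(c^*)=-1-a_i(c)$. The degree $k$ is regular exactly when none of $a_1,\dots,a_d$ is an integer. By \eqref{moore},
\begin{equation}\label{root}
(\ell^\gamma)^N/\theta^k=\text{unit}\cdot\prod t_i^{-Na_i}.
\end{equation}

Let $\varpi_r$ be the line bundle generated on each chart by $\Delta(\ell_1,\dots,\ell_r)$. Forgetting the action of $G$, the bundle $\varpi_n$ is trivial and $\cL(c)\simeq\varpi_1^{m_1}\cdots\varpi_d^{m_d}$, where
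\begin{equation}\label{type}
m_i=\gamma_i-q\gamma_{i+1}=q(a_i-a_{i+1})-(a_{i-1}-a_i).
\end{equation}
We call $(m_1,\dots,m_d)$ the \emph{type} of $c$, or of $\cL(c)$. The next lemma uses the foliations studied by A. Langer in \cite{La}.

\begin{lemma}\label{filt}
The bundle $\Omega^1$ has a filtration with quotients $\varpi_r^{q-1}$, $1\le r\le d$.
\end{lemma}

\begin{proof}
On $X_{\underline\ell}$, the dual of $\Omega^1$ is the free module on the $\ell_j\partial/\partial\ell_j$ modulo $D_0$. In this basis $D_i$ has coefficients $\ell_j^{q^i-1}$. By \eqref{moore}, the maximal minors of the matrix of $D_0,\dots,D_r$ are all multiples of the first one, which is a unit times $\mu_r=\prod_{j\le r}\ell_j^{q^{r+1-j}-1}$. Hence the generic span of $D_0,\dots,D_r$ extends to a subbundle, with determinant generated by $\mu_r^{-1}D_0\wedge\dots\wedge D_r$. Finally, $\mu_r/\mu_{r-1}$ generates $\varpi_r^{q-1}$.
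\end{proof}

\section{Vanishing of coherent cohomology}

\subsection{Projection from a rational point}

Let $\alpha=\cO(1)$ and $\beta=\alpha^{-1}(E)$. They are generated on $X_{\underline\ell}$ by $\ell_1$ and $1/\ell_n$ respectively. Vanishing theorems related to the following one, for general arrangements, can be found in \cite{EFL} and \cite{Li}. We give a direct proof; the case $u=-1$ will be essential.

\begin{proposition}\label{proj}
The bundle $\alpha^u\beta^v$ is acyclic for $u\ge-1$ and $v\ge0$. Moreover $K(k,\dots,k)=K_k$ for $k\ge0$.
\end{proposition}

\begin{proof}
We use induction on $n$, starting from $n=1$, where $X$ is a point. Bars denote the objects attached to $A=\langle x_1,\dots,x_{n-1}\rangle$.

Every chart comes from a basis with exactly one member $\ell_s$ outside $A$. On it, the projection $X^\circ\to\bar X^\circ$ forgets $t_1$ if $s=1$, forgets $t_{n-1}$ if $s=n$, and otherwise replaces $t_{s-1},t_s$ by their product. So it extends to a flat proper map $\pi:X\to\bar X$, whose fibres are reduced nodal curves. The generic fibre is $\PP^1$, so all fibres are connected of arithmetic genus zero, and $R\pi_*\cO=\cO$.

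Let $Z_\infty$ be the component of $E$ over the point $A=0$. For $a\in A$ let $Z_a$ be the component over $x_n+a=0$, and put $Z=\sum_{a\in A}Z_a$. The charts show that these components are disjoint sections of $\pi$, that
\[
\alpha=\pi^*\bar\alpha\,(Z_\infty),\qquad\beta=\pi^*\bar\beta\,(Z),
\]
and that there are exact sequences
\begin{equation}\label{rel}
0\to\pi^*\bar\Omega^i\to\Omega^i\to\pi^*\bar\Omega^{i-1}\otimes\omega\to0,\qquad\omega=\omega_\pi(Z_\infty+Z),
\end{equation}
where $\omega_\pi$ is the relative dualizing sheaf. The residue trivializes $\omega$ on each section. Also $x_n$ trivializes $\alpha$ on $Z_\infty$, and $1/(x_n+a)$ trivializes $\beta$ on $Z_a$. The normal bundles of $Z_\infty$ and $Z_a$ are therefore $\bar\alpha^{-1}$ and $\bar\beta^{-1}$.

Put $\cN=\pi^*(\bar\alpha^u\bar\beta^v)$. Since $u\ge-1$ and $v\ge0$, there are inclusions
\[
\cN(-Z_\infty)\subset\alpha^u\beta^v,\qquad\cN\otimes\omega_\pi(Z_0)\subset\omega\otimes\alpha^u\beta^v.
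\]
The functor $R\pi_*$ kills the ideal sheaf of a section. So it kills the first subsheaf and, by duality, the second. Filter the two quotients by the order of pole along the sections. The graded pieces are of the form $\bar\alpha^{u-j}\bar\beta^v$ on $Z_\infty$, with $0\le j\le u$, and $\bar\alpha^u\bar\beta^{v-j}$ on the $Z_a$, with $0\le j\le v$. All of them are acyclic by induction. Now \eqref{rel} and the projection formula give the first assertion.

Take $u=k$ and $v=0$. Then $H^0(X,\Omega^i\otimes\alpha^k)$ is filtered with graded pieces $\bar K^i_{k-j}$ and $\bar K^{i-1}_{k-j}$ for $0\le j\le k$, and one copy of $\bar K^{i-1}_k$ for each $a\ne0$. An element $\xi$ of such a piece lifts respectively to
\[
x_n^j\,\pi^*\xi,\qquad x_n^j\,d\log\frac{x_n}{x_1}\wedge\pi^*\xi,\qquad d\log\frac{x_n+a}{x_1}\wedge\pi^*\xi.
\]
These lie in $K_k^i$, which proves the second assertion.
\end{proof}

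\subsection{The flag variety}

Let $\phi$ be the $q$-power Frobenius, and let $\Fl$ be the variety of complete flags $\cF_\bullet$ in $\mathbb{A}^n$. Sending $x$ to the flag with $\cF_r=\langle x,\phi x,\dots,\phi^{r-1}x\rangle$ identifies $X$ with the closed Deligne--Lusztig variety defined by $\phi^*\cF_i\subset\cF_{i+1}$ for all $i$ (cf. \cite{La}, and \cite{DL}, 2.2 and 9.11). The Pl\"ucker coordinates are Moore determinants, so $\det\cF_r^{-1}$ restricts to $\varpi_r$. We use types for line bundles on $\Fl$ as well. By Kempf's theorem, a line bundle on $\Fl$ with all $m_r\ge-1$ has no higher cohomology (\cite{Ja2}, II.4.5 and II.5.4).

\begin{proposition}\label{deep}
Assume $q>n$. In every degree there is an acyclic $c$ with $0<a_i(c)<B-1$ for $1\le i\le d$. Consequently, in every degree there is a $b$ with $b^*$ acyclic and $-B<a_i(b)<-1$ for $1\le i\le d$.
\end{proposition}

\begin{proof}
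The subscheme $X\subset\Fl$ is cut out by a section of a bundle filtered by the line bundles $\mathcal{H}om(\phi^*\mathrm{gr}_i\cF,\mathrm{gr}_j\cF)$, $j\ge i+2$. The rank of this bundle is the codimension of $X$, so the Koszul complex resolves $\cO_X$. Its terms are filtered by line bundles whose types satisfy $m_r\ge-q(n-r-1)-(r-1)$. Indeed, only the pairs $(r,j)$ and $(i,r+1)$ contribute negatively to $m_r$, by $-q$ and $-1$ respectively. By Kempf's theorem and Lemma \ref{filt}, $c$ is acyclic as soon as
\[
m_r\ge q(n-r-1)+r-1\qquad(1\le r\le d).
\]
Choose $c_d,\dots,c_1$ successively so that $n-i\le a_i-a_{i+1}<n-i+1$. Then $0<a_i<2+\dots+n=B-1$. By \eqref{type} we have $m_r>q(n-r)-(n-r+2)$, which suffices since $q\ge n+1$. For the last assertion, apply the first in the opposite degree.
\end{proof}

\subsection{The case $n=3$}

For $r\ge0$, let $r^+$ be the least integer greater than $r$ having a single nonzero digit in base $p$. If $r<q$, then $r^+\le\min(q,r+q/p)$. We use the following theorem of Griffith (\cite{Gr}; cf. \cite{Ja2}, II.5.15, and \cite{GR}): for $n=3$, $r\ge0$ and $s\ge1$, the line bundle of type $(r,-s)$ on $\Fl$ has nonzero $H^1$ if and only if $2\le s\le r^+$.

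\begin{lemma}\label{surf}
Let $n=3$, and let $\cL=\varpi_1^{m_1}\varpi_2^{m_2}$.
\begin{enumerate}
\item If $(m_1,m_2)=(r,-s)$ with $0\le r<q$ and $s\ge1$, then $H^1(X,\cL)\ne0$ if and only if $2\le s\le r^+$. If moreover $s\ge q$, then $\cL$ and $\Omega^1\otimes\cL$ have no nonzero sections.
\item If $m_1\le-1$ and $m_2\le0$, then $H^j(X,\Omega^i\otimes\cL)=0$ for $i+j<2$.
\item If $m_1\ge-1$, $m_2\ge0$ and $m_1+m_2\ge q-2+q/p$, then $\cL$ is acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $X$ is a divisor of type $(q,1)$ in $\Fl$, and the canonical bundle of $\Fl$ has type $(-2,-2)$. In cases (1) and (2) both entries of $(m_1-q,m_2-1)$ are negative, so the bundle of this type has cohomology only in degree $3$. Hence $H^j(X,\cL)=H^j(\Fl,\cL)$ for $j\le1$. This gives the assertions on $H^0(X,\cL)$ and $H^1(X,\cL)$; for $m_2=0$ in (2), note that the bundle comes from $\PP^2$.

In (1), a section of $\Omega^1\otimes\cL$ has the form $g_1e_1+g_2e_2$. The $g_i$ are regular outside the rational points of $\PP^2$, hence are polynomials. Their degrees are at most $r-s(q+1)+q^2-1$, which is negative if $s\ge q$.

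In (2), $\cL$ embeds in $\cO(-1)$. A section of $\Omega^1(-1)$ has zero residue along each rational line, because $\cO(-1)$ has no sections there. So it comes from $H^0(\PP^2,\Omega_{\PP^2}(-1))=0$.

In (3), the hypotheses are preserved when $m_1$ or $m_2$ increases. By Lemma \ref{filt} it is enough to show that $H^j(X,\cL)=0$ for $j=1,2$. This group is dual to $H^{2-j}$ of the bundle of type $(q-2-m_1,-1-m_2)$ on $\Fl$, which has no sections. Its $H^1$ vanishes by Kempf's theorem and duality if $r=q-2-m_1$ is negative. Otherwise it vanishes because $m_2+1>r+q/p\ge r^+$.
\end{proof}

\section{Integral models}

\subsection{A family of crystals}

Give $X$ the log structure attached to $E$, and put $\tau=q^n-1$. By \eqref{root}, division by the $k$-th power of the invariant $(-1)^d\theta^{q-1}$ is a $G$-equivariant isomorphism
\[
\cL(c)^{\tau}\simeq\cO\Bigl(\sum\tau a_iE_i\Bigr).
\]
A divisor supported on $E$ defines, through the log structure, a line bundle on every thickening in the logarithmic crystalline site of $X$ over $W/p^s$ (cf. \cite{Ka}, \S5). Since $p\nmid\tau$, the root $\cL(c)$ lifts uniquely to a $\tau$-th root of that bundle. We obtain a $G$-equivariant crystal $\cE(c)$ of rank one. On a lifting of $X_{\underline\ell}$ with coordinates $t_i$, it has a generator $e$ with
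\begin{equation}\label{conn}
\nabla e=e\otimes\Bigl(\tau^{-1}d\log u-\sum a_i\,d\log t_i\Bigr),\qquad u\text{ a unit}.
\end{equation}
Its reduction is $(\cL(c),D)$, since $D\theta=0$. The crystal is unchanged when $\cL(c)$ is multiplied by $\theta^{q-1}$. For $0\le k<\tau$ and $-1<a_i\le0$, it is the crystal $E(k)$ of \cite{GK}, \S1, attached to the cyclic covering $Y\to X^\circ$, where $Y\subset\mathbb{A}^n$ is the Deligne--Lusztig variety $(-1)^d\theta^{q-1}=1$.

Let $H^i_{cris}(c)$ be the cohomology of $\cE(c)$ over $W$, and put $M(c)=H^d_{cris}(c)$. As $X$ is proper and log smooth, these $W[G]$-modules are finitely generated, and there are exact sequences (cf. \cite{Ka}, \S6, and \cite{BO}, \S7)
\begin{equation}\label{uct}
0\to H^i_{cris}(c)/p\to H^i_{dR}(c)\to H^{i+1}_{cris}(c)[p]\to0.
\end{equation}

\subsection{Twisting along the boundary}

We say that $b$ and $c$ lie in the same \emph{block} if they have the same degree and $\lfloor b_i/p\rfloor=\lfloor c_i/p\rfloor$ for $1\le i\le d$. The following is the familiar residue argument of \cite{EV}, \S2.

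\begin{lemma}\label{block}
The groups $H^*_{dR}(c)$ depend only on the block of $c$. If the degree of $c$ is regular, the representations $H^*_{cris}(c)[1/p]$ depend only on that degree.
\end{lemma}

\begin{proof}
Let $b$ be obtained from $c$ by lowering $c_i$ by one, for some $i\le d$. There is an equivariant map $\cE(b)=\cE(c)(-E_i)\to\cE(c)$. On a lifted chart over $W/p^s$, the cone of the map of de Rham complexes is quasi-isomorphic to the Koszul complex of the commuting operators $\nabla_{t_j\partial/\partial t_j}$ on $\cE(c)/t_i\cE(c)$. By \eqref{conn}, the $i$-th operator is the scalar $-a_i$. So $a_i$ kills the cohomology sheaves of the cone, and $a_i^{d+1}$ kills its hypercohomology, for every $s$. If $p\nmid c_i$, then $a_i$ is a unit, which gives the first assertion. If the degree is regular, then $a_i\ne0$, and passing to the limit gives the second.
\end{proof}

\begin{proposition}\label{rat}
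If $c$ has regular degree $k$, then $M(c)\otimes_W\Qp\simeq\Theta(\chi^k)$.
\end{proposition}

\begin{proof}
There is a $b$ of degree $0$ and type $(N,\dots,N)$, and $\cL(b)$ is ample. For large $r$, both $c+rb$ and $(c-rb)^*$ are acyclic. By \eqref{two}, \eqref{uct} and Nakayama's lemma, $H^i_{cris}(c+rb)=0$ for $i>d$ and $H^i_{cris}(c-rb)=0$ for $i<d$. Lemma \ref{block} shows that $H^i_{cris}(c)[1/p]=0$ for $i\ne d$. It also allows us to assume that $\cE(c)=E(k)$, with $0\le k<\tau$.

By \cite{GK}, \S2, the rational cohomology of $E(k)$ is, equivariantly, the part of the rigid cohomology of $Y$ on which $\F_{q^n}^\times$ acts through $\chi^k$; here $\zeta\in\F_{q^n}^\times$ multiplies each $x_j$ by $\zeta$. By \cite{GK}, \S3, the rigid and $l$-adic cohomologies of $Y$ with compact supports afford the same virtual character of $G\times\F_{q^n}^\times$. This character is integer valued (\cite{DL}, 3.3), so by Poincar\'e duality the supports may be dropped. Its $\chi^k$-part is the Deligne--Lusztig character $(-1)^d\Theta(\chi^k)$ (\cite{DL}, 2.2, 7.3, 7.4 and 8.3). The exponent is $k$ rather than $-k$ because $(g,\zeta)$ has a fixed point on $Y$ only if $\zeta^{-1}$ is an eigenvalue of $g$ on $V_1$. Since only the degree $d$ contributes, the result follows.
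\end{proof}

\subsection{The resolution}

We can now combine the two sides.

\begin{proposition}\label{crit}
Let $c$ be acyclic, of regular degree $k$. Then
\[
M(c)/pM(c)\simeq K^d(c)/D(K^{d-1}(c)).
\]
If $H^i_{dR}(c)=0$ for $i<d$, then $M(c)$ is a lattice in $\Theta(\chi^k)$ and $K(c)$ is a resolution of its reduction. This vanishing holds, whether or not $k$ is regular, if the block of $c$ contains a $b$ with $b^*$ acyclic.
\end{proposition}

\begin{proof}
By \eqref{two} we have $H^{d+1}_{dR}(c)=0$. So \eqref{uct} gives first $H^{d+1}_{cris}(c)=0$ and then $M(c)/p\simeq H^d(K(c))$. It also shows that $M(c)[p]$ is a quotient of $H^{d-1}_{dR}(c)$. With Proposition \ref{rat}, this proves the second assertion. The third follows from \eqref{two} and Lemma \ref{block}.
\end{proof}

\begin{theorem}\label{main}
Let $k\ge1$ be regular, and put $M_k=M(k,\dots,k)$. Then $M_k\otimes_W\Qp\simeq\Theta(\chi^k)$ and $M_k/pM_k\simeq K_k^d/D(K_k^{d-1})$. If $k$ is also admissible, then $M_k$ is a lattice and \eqref{res} is exact. Every $k$ with $1\le k\le p-1$ is regular and admissible.
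\end{theorem}

\begin{proof}
By Proposition \ref{proj}, $c=(k,\dots,k)$ is acyclic and $K(c)=K_k$. So only the last assertion remains. Let $1\le k\le p-1$. Then $0<k[s]<N$ for $1\le s\le d$, so $k$ is regular. The block of $c$ contains $b=(0,\dots,0,k)$. We have $\cL(b)=\beta^{-k}$, hence $\cL(b^*)=\alpha^{-1}\beta^{k-1}$. This bundle is acyclic by Proposition \ref{proj}, and Proposition \ref{crit} applies.
\end{proof}

\section{Higher weights}

We need one more tool. The bundle $\cL(pc)$ is the Frobenius pull-back of $\cL(c)$, and $D$ is its canonical connection. The logarithmic Cartier isomorphism (\cite{Kz}, 7.2) therefore gives a spectral sequence of abelian groups
\begin{equation}\label{cartier}
E_2^{j,i}=H^j(X,\Omega^i\otimes\cL(c))\Longrightarrow H^{i+j}_{dR}(pc).
\end{equation}
In particular $H^1(X,\cL(c))$ injects into $H^1_{dR}(pc)$.

\subsection{The admissible weights}

Write $k=k_0+pk_1$ with $0\le k_0<p$.

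\begin{lemma}\label{obs}
If $k\ge k_0q$, then $H^{d-1}(K_k)\ne0$.
\end{lemma}

\begin{proof}
As $k-k_0q\equiv k_0\pmod p$, we have $k=k_0(q+1)+pm$ with $m\ge0$. Put $y_j=\Delta(x_1,x_j)$ and
\[
\xi=x_1^{pm}\,y_2^{k_0}\;\frac{Dy_3}{y_3}\wedge\dots\wedge\frac{Dy_n}{y_n}.
\]
Each $y_j$ is a product of linear forms, so $\xi\in K_k^{d-1}$.

Let $F=\F(x_1,\dots,x_n)$. The $\partial_j\theta$ are nonzero elements of $F^p$, and the relations $D_0\theta=\theta$, $D_1\theta=0$ give $x_1^q\theta=-\sum_{j\ge2}y_j\,\partial_j\theta$. Thus $y_2=\lambda\theta+\sum_{j\ge3}\lambda_jy_j$, with $\lambda,\lambda_j\in F^p$ and $\lambda\ne0$. It follows that $x_1,y_3,\dots,y_n$ is a $p$-basis of $F$ over $F^p(\theta)$. The $D_i$, $1\le i\le d$, form a basis of the derivations of this extension, so $K_k$ is a subcomplex of its de Rham complex.

That complex is graded by $(\Z/p)^d$, through the exponents in the $p$-basis, and its differential vanishes in multidegree $0$. The form $\xi$ is closed, since it does not involve $x_1$ over $F^p(\theta)$ and contains all of $Dy_3,\dots,Dy_n$. As $k_0<p$, its component of multidegree $0$ is obtained by replacing $y_2$ with $\lambda\theta$. This component is nonzero, so $\xi$ is not exact.
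\end{proof}

\begin{theorem}\label{range}
Every admissible weight is regular, and assertions (1), (2) and (3) of Theorem B hold.
\end{theorem}

\begin{proof}
By Lemma \ref{obs}, an admissible $k$ satisfies $k<k_0q<q^2$. A positive integer which is not regular is a multiple of $N/[s]$ for a proper divisor $s$ of $n$. If $n\ge3$, it therefore exceeds $q^2$. If $n=2$, the relation $k=j(q+1)<k_0q$ would give $j<k_0$ and $j\equiv k_0\pmod p$, which is impossible.

Put $c=(k,\dots,k)$.

(1) Suppose $k\le(k_0-B)q$; then $q>k_0>B>n$. We have $0<a_i(c)<k/q$, and each $c_i$ can be lowered by up to $k_0$ inside the block of $c$. Since $k/q-k_0\le-B$, this block contains the element $b$ of Proposition \ref{deep}. So $k$ is admissible by Proposition \ref{crit}. The other half of (1) is Lemma \ref{obs}, and from now on we assume $k<k_0q$.

(2) The block of $c$ contains $(pk_1,k)$. The corresponding line bundle on $\PP^1$ has degree $k-k_0(q+1)<0$, so $H^0_{dR}(c)=0$. (This also follows from Fakhruddin's computation of $\ker D$, reported in \cite{Re}.)

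(3) For $0\le t<p$ the block of $c$ contains $b_t=(pk_1,pk_1+t,k)$. Its type is $(r,-s)$, where
\[
r=pk_1-tq,\qquad s=q(k_0-t)-t.
\]
Assume the inequality of (3), and take $t=\lfloor pk_1/q\rfloor$, so that $0\le r<q$. If $k_0\ge2$, then $t\le k_0-2$ and $s>q\ge r^+$. If $k_0=1$, then $t=0$ and $r<q-q/p$, so $r^+\le q-q/p<q=s$. In both cases Lemma \ref{surf}(1) gives $H^0_{dR}(b_t)=H^1_{dR}(b_t)=0$. Hence $k$ is admissible.

Now assume that the inequality fails. Division by $\theta^{k_0}$ transforms $\cL(b_0)$ into $\cL(pc')$, where $c'$ has type $(k_1,-k_0q/p)$. If $k_0\ge2$, then $(k_0-1)q/p\le k_1<k_0q/p$. If $k_0=1$, then $q>p$ and $(p-1)q/p^2\le k_1<q/p$. In both cases $k_1^+=k_0q/p\ge2$, so $H^1(X,\cL(c'))\ne0$ by Lemma \ref{surf}(1). By \eqref{cartier} and Lemma \ref{block}, $H^1(K_k)\ne0$.
\end{proof}

\subsection{The other cuspidal representations}

Let $\mathcal{S}$ be the set of regular $k$ for which $\Theta(\chi^k)$ has a Serre resolution. Multiplying by powers of $\theta$ shows that membership in $\mathcal{S}$ depends only on $k$ modulo $N$. By the automorphisms allowed in the definition, it is also unaffected by $k\mapsto pk$ and $k\mapsto-k$.

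\begin{theorem}\label{all}
The set $\mathcal{S}$ contains all regular integers if $n=2$, or if $n=3$ and either $q=p$ or $p\ge7$. In general it omits at most $(n^3-1)^fq^{n-1}$ regular residues modulo $q^n-1$.
\end{theorem}

Each cuspidal representation corresponds to $n$ residues, so this implies Theorem C.

\begin{proof}
Let $n=2$. We may assume $1\le k\le q$. One of $k$ and $q+1-k$ is prime to $p$, hence admissible by Theorem B(2).

Let $n=3$ and $1\le k<N$. Write $k=1+h_2+(q+1)h_3$ with $0\le h_2\le q$ and $0\le h_3<q$. Passing to $N-k$ replaces $h_2+h_3$ by $2q-1-h_2-h_3$. So we may assume that $h_1=q-1-h_2-h_3$ is nonnegative. Since
\[
qk\equiv1+h_1+(q+1)h_2\pmod N,
\]
we may also permute $(h_1,h_2,h_3)$ cyclically.

If $q=p$, we can arrange that either $h_2=h_3=0$ or $h_1,h_2\ge1$. In the first case $k=1$, and Theorem \ref{main} applies. In the second, $k_0=1+h_2+h_3$ and $k_1=h_3\le k_0-2$, and Theorem B(3) applies.

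If $p\ge7$, arrange that $h_1$ is the largest entry. Let $c'$ have degree $-k$ and type $(-1-h_2,-h_3)$. By Lemma \ref{surf}(2) and \eqref{cartier}, $H^i_{dR}(pc')=0$ for $i<2$. Put $t=p-1-\lceil ph_2/q\rceil$, which is nonnegative as $h_2<q/2$. Then $c=pc'+(p-1,t,0)$ lies in the block of $pc'$. By \eqref{type}, its type satisfies
\begin{gather*}
m_1=q\lceil ph_2/q\rceil-ph_2-1\in[-1,q-2],\\
m_1+m_2=ph_1-q+t\ge\tfrac73(q-1)-q\ge q-2+q/p.
\end{gather*}
So $c$ is acyclic by Lemma \ref{surf}(3), and $-pk\in\mathcal{S}$ by Proposition \ref{crit}.

Finally let $n$ be arbitrary, and write $\|\cdot\|$ for the distance to the nearest integer. We claim that $k\in\mathcal{S}$ if, for some $e\ge0$,
\begin{equation}\label{gen}
\bigl\|p^ek[s]/N\bigr\|\ge B/p\qquad(1\le s\le d).
\end{equation}
We may assume $e=0$. Note that $k$ is regular and that $q\ge2B>n$. Choose $c'$ of degree $k$ with $-1<a_i(c')<0$ for $1\le i\le d$. On the block of $pc'$, the coordinate $a_i$ runs through $z_i,z_i+1,\dots,z_i+p-1$, where $z_i=pa_i(c')\in[B-p,-B]$. So this block contains both elements of Proposition \ref{deep}, and Proposition \ref{crit} gives $pk\in\mathcal{S}$.

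It remains to count. Write $k=\sum_{j=0}^{nf-1}\delta_jp^j$ in base $p$, and read the indices modulo $nf$. If $e\equiv-j-1$, the fractional part of $p^eq^sk/(q^n-1)$ lies between $\delta_{j-fs}/p$ and $(\delta_{j-fs}+1)/p$. Hence $p^ek[s]/N$ is within $1/p$ of $(\delta_{j-fs}-\delta_j)/p$ modulo $\Z$. Suppose that \eqref{gen} fails for every $e$. Then for each $j=0,\dots,f-1$, one of the $n-1$ differences $\delta_{j-fs}-\delta_j$ is congruent modulo $p$ to an integer in $[-B,B]$. These $f$ conditions concern disjoint sets of $n$ digits. Each has at most
\[
(n-1)(2B+1)p^{n-1}=(n^3-1)p^{n-1}
\]
solutions, and the bound follows.
\end{proof}

\end{document}
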